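\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath, amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Kgeo}{K^{\mathrm{geo}}}
\newcommand{\Pcone}{\Phi_{\mathrm{cone}}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}

\begin{document}
\title[Mapping cones and the Toeplitz extension]{Geometric cycles, mapping cones\\ and the Toeplitz extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deeley and Goffeng used higher Atiyah-Patodi-Singer index theory to define an isomorphism from the geometric $K$-homology of a unital $*$-homomorphism to the $K$-theory of its mapping cone. We give a short proof of their theorem. A change of coefficients, built from the Toeplitz extension, makes the boundary bundle of every cycle stably trivial and leaves the $K$-theory of the cone unchanged. Their invariant then becomes an index on a closed manifold. Independence of choices, bordism invariance and invariance under vector bundle modification follow simultaneously.
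\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the isomorphism theorem of Deeley and Goffeng \cite[Theorems 1 and 4.9]{DG}. This theorem translates their geometric relative assembly map into operator $K$-theory, and it underlies their applications to positive scalar curvature and to relative higher signatures.

We first recall the setting; the full definitions are in Section \ref{secmodel}. Let $\phi:B_1\to B_2$ be a unital $*$-homomorphism between unital $C^*$-algebras, with mapping cone
\[
C_\phi:=\{(g,a)\in C_0((0,1],B_2)\oplus B_1 : g(1)=\phi(a)\}.
\]
A cycle $x$ for Deeley's group $\Kgeo_*(pt;\phi)$ is a compact spin$^c$-manifold $W$ carrying a $B_2$-bundle which, over $\partial W$, is induced from a given $B_1$-bundle. Choose a Dirac operator $D$ on the cycle and a perturbation $A$ making the boundary operator invertible over $B_2$. Deeley and Goffeng set
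\begin{equation}\label{formula}
\Pcone(x):=c(x,A)+j_*\ind_{APS}(D,A)\in K_{*+1}(C_\phi).
\end{equation}
The first term is a Cayley transform formed on $\partial W$, and the second is the image of a higher Atiyah-Patodi-Singer (APS) index. In general each term depends on $A$.

\begin{thm*}[Deeley-Goffeng]\label{main}
For every $\phi$, the class \eqref{formula} is independent of all choices and depends only on the class of $x$ in $\Kgeo_*(pt;\phi)$. The resulting map $\Pcone$ is an isomorphism, and the following diagram has exact rows and commutes:
\begin{equation}\label{diagram}
\minCDarrowwidth15pt
\begin{CD}
@>\phi_*>> \Kgeo_*(pt;B_2) @>r>> \Kgeo_*(pt;\phi) @>\delta>> \Kgeo_{*+1}(pt;B_1) @>\phi_*>> \\
@. @V\cong V\ind V @VV\Pcone V @V\cong V\ind V \\
@>\phi_*>> K_*(B_2) @>j_*>> K_{*+1}(C_\phi) @>\delta>> K_{*+1}(B_1) @>\phi_*>>
\end{CD}
\end{equation}
\end{thm*}

The rows and the outer columns are known beforehand (see Subsection \ref{subcycles}). The difficulty is to show that $\Pcone$ is well defined.

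\subsubsection*{Earlier proofs}
In \cite{DG} four invariance properties are checked separately. Independence of $A$ uses spectral sections and the relative index theorem of \cite{LP}. Independence of the Dirac operators uses continuous paths of trivializing operators. Bordism invariance uses additivity under gluing. The last relation uses the vector bundle modification of Dirac operators and trivializing operators developed in \cite{DGIII}.

Before this, Deeley \cite{DeeCone} had treated the case of injective $\phi_*$ and had constructed a topological index for all $\phi$ from embeddings into half-spaces. Later, Kubota \cite{Kub} identified \eqref{formula}, for cycles assembled from a group homomorphism, with a Kasparov product and with the relative index of Chang, Weinberger and Yu. An APS-theory for $KK$-bordisms, intended for relative groups of this kind, is developed in \cite{DGM}.

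\subsubsection*{Reduction to closed manifolds}
We make none of the four verifications. Instead we prove two facts.
\begin{enumerate}
\item If the $B_1$-bundle on $\partial W$ is trivial, then the cycle is bordant to a closed one, and \eqref{formula} is the index of that closed cycle (Proposition \ref{closing}).
\item There is a morphism $\phi\to\phi'$ which induces an isomorphism on the $K$-theory of the cones and makes every $B_1$-bundle stably trivial (Lemma \ref{toeplitz}).
\end{enumerate}
Together they express \eqref{formula} through the class of the cycle alone. No lemma from \cite{DG} is used, and the one formula from higher APS-theory that we need is proved here.

The ingredients have precedents. The second fact adapts Karoubi's device of embedding a ring in its cone \cite{Kar}, with the Toeplitz algebra playing the part it has in Cuntz's proof of Bott periodicity \cite{Cun}. Lemma \ref{gluing} is the gluing formula of Leichtnam and Piazza \cite{LP}; our proof follows the classical treatment of transmission problems (compare \cite{BB,BW}). Lemma \ref{cayley} shortens a computation in \cite[Lemma 4.8]{DG}, and the bordism in Proposition \ref{closing} is of the kind used in \cite[Lemma 3.10]{DG}. Kubota \cite{Kub} also compares relative indices with indices on closed manifolds, using amalgamated free products. To our knowledge, the reduction of Theorem \ref{main} to the first fact is new. It also characterizes $\Pcone$ uniquely, see Remark \ref{unique}.

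\subsection{Notation}\label{notation}
For a unital $C^*$-algebra $B$, a $B$-bundle is a smooth locally trivial bundle of finitely generated projective Hilbert $B$-modules. Bundle isomorphisms are unitary and connections are compatible with the metrics. Bounded operators between Hilbert modules are adjointable, and $a\equiv b$ means that $a-b$ is compact. An operator is Fredholm if it is invertible modulo compacts. The kernel of an adjointable surjection $\rho$ is complemented, so a triangular decomposition shows:
\begin{equation}\label{kernel}
(D,\rho)\text{ is Fredholm if and only if }D|_{\ker\rho}\text{ is, and the indices agree.}
\end{equation}

We use the basic analysis of twisted Dirac operators from \cite{MF}. On a closed manifold such an operator $T$ is self-adjoint and regular, with domain the Sobolev module $H^1$ and with compact resolvent. The Rellich and trace theorems hold for $B$-bundles, as one sees by embedding in a trivial bundle and tensoring the scalar statements with $B$. We put
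\[
f(y):=\tfrac12+\tfrac1\pi\arctan y,\qquad c(y):=\frac{iy+1}{iy-1}=\e^{2\pi if(y)}.
\]
If $g$ is continuous with $g(-\infty)=0$ and $g(+\infty)=1$, then $g(\lambda T+A)\equiv f(T)$ for $\lambda>0$ and $A$ bounded and self-adjoint, and $g(\lambda T+A)$ is norm continuous in $(\lambda,A)$. In odd dimensions the index of $T$ is $[c(T)]\in K_1(B)$.

Finally, $SB:=C_0((0,1),B)$, and $j_*:K_*(B_2)\to K_{*+1}(C_\phi)$ is the Bott map $\beta$ followed by the map induced by $SB_2\subseteq C_\phi$. We normalize $\beta$ by
\begin{equation}\label{bott}
\beta[p]=[t\mapsto\e^{2\pi i(1-t)p}].
\end{equation}
This sign is dictated by \eqref{formula}. With the opposite loop, which is the one written in the proof of \cite[Lemma 4.8]{DG}, the sum in \eqref{formula} has to be read as a difference.

\section{The geometric model and its analytic realization}\label{secmodel}

This section recalls the definitions entering Theorem \ref{main} and lists the results that we take as given.

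\subsection{The geometric cycles}\label{subcycles}

\begin{define}[see \cite{DeeRZ}]
A cycle for $\phi$ is $x=(W,(E,F,\alpha))$, where $W$ is a compact spin$^c$-manifold with boundary $Y$, $E\to W$ is a $B_2$-bundle, $F\to Y$ is a $B_1$-bundle, and $\alpha:E|_Y\cong F\otimes_\phi B_2$.
\end{define}

A bordism is a compact spin$^c$-manifold $Z$ with a $B_2$-bundle, a regular domain $W\subseteq\partial Z$, and a $B_1$-bundle over $\partial Z\setminus W^\circ$ inducing the $B_2$-bundle there. Its boundary is the cycle obtained by restricting to $W$. The group $\Kgeo_*(pt;\phi)$ consists of cycles modulo bordism, direct sum/disjoint union and vector bundle modification, graded by the parity of $\dim W$. The group $\Kgeo_*(pt;B)$ is defined likewise from closed manifolds with $B$-bundles. We use two facts about these groups.
\begin{enumerate}
\item[(a)] The index is a natural isomorphism $\ind:\Kgeo_*(pt;B)\to K_*(B)$; see \cite[Section 2.3]{Wal}.
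\item[(b)] The top row of \eqref{diagram} is exact, where $r(M,E):=(M,(E,\emptyset,\emptyset))$ and $\delta(x):=(Y,F)$; see \cite[Section 4]{DeeRZ}.
\end{enumerate}
The bottom row is the exact sequence of $0\to SB_2\to C_\phi\to B_1\to0$.

Let $\phi':B_1'\to B_2'$ be another unital $*$-homomorphism. A \emph{morphism} $\kappa:\phi\to\phi'$ is a pair of $*$-homomorphisms $\kappa_i:B_i\to B_i'$, not necessarily unital, with $\kappa_2\phi=\phi'\kappa_1$. Tensoring bundles along $\kappa_1$ and $\kappa_2$ takes cycles to cycles and preserves the three relations. We write $\kappa_*$ for this map and for the map induced by $C_\phi\to C_{\phi'}$.

\subsection{The analytic realization of even cycles}

\begin{define}[see {\cite[Section 4.1]{DG}}]\label{data}
\emph{Analytic data} on an even-dimensional cycle $x$ consist of the following.
\begin{enumerate}
\item A spin$^c$-Dirac operator $T_1$ on $H_1:=L^2(Y;S_Y\otimes F)$. Using $\alpha$, we regard $T:=T_1\otimes_\phi1$ as an operator on $H:=L^2(Y;S_Y\otimes E)$.
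\item A spin$^c$-Dirac operator on $W$ twisted by $E$, of product type near $Y$. Its positive part $D:H^1(W;S_W^+\otimes E)\to L^2(W;S_W^-\otimes E)$ equals $\gamma(\partial_u+T)$ on the collar, where $u$ is the inward coordinate and $\gamma$ is Clifford multiplication by $du$.
\item A trivializing operator, that is, a self-adjoint $A\in\BB(H)$ with $T+A$ invertible.
\item Smooth real functions $\chi\geq1$ and $\tilde\chi$ on $(0,1]$, both equal to $t^{-1}$ near $0$, with $\chi=1$ and $\tilde\chi=0$ near $1$.
\end{enumerate}
\end{define}

In \cite{DG} the operator $A$ is required to be smoothing; we do not need this restriction. A smoothing trivializing operator always exists, since the index of $T$ vanishes by bordism invariance (\cite[Theorem 3]{LP} and \cite[Proposition 10]{LPGAFA}). This is what makes \eqref{formula} meaningful on every cycle.

Put $P_A:=1_{[0,\infty)}(T+A)$. The class $\ind_{APS}(D,A)\in K_0(B_2)$ is the index of the restriction of $D$ to $\{\xi\in H^1:P_A(\xi|_Y)=0\}$. The Fredholm property is recovered in Lemma \ref{gluing}.

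Let $\mathcal C$ be the mapping cone of $\KK(H_1)\to\KK(H)$, $a\mapsto a\otimes_\phi1$. An embedding of $F$ in a trivial bundle makes $\mathcal C$ a corner of $C_\phi\otimes\KK$, and we identify classes in $K_1(\mathcal C)$ with their images in $K_1(C_\phi)$. The Cayley term is
\[
c(x,A):=\big[\big(t\mapsto c(\chi(t)T+\tilde\chi(t)A),\ c(T_1)\big)\big]\in K_1(C_\phi).
\]
This completes the definition of \eqref{formula} for even cycles with analytic data.

Both terms are built from functional calculus and Fredholm indices. Consequently \eqref{formula} is additive under disjoint unions and under direct sums of bundles on a fixed $W$, and it is natural:
\begin{equation}\label{natural}
\Pcone(\kappa_*x)=\kappa_*\Pcone(x),
\end{equation}
when $\kappa_*x$ is given the data obtained by tensoring those of $x$ along $\kappa$.

\subsection{The analytic realization of odd cycles}\label{subodd}
For odd cycles, \cite{DG} prescribes a formal suspension without writing it out. We carry it out by taking the product with a circle, as in \cite{MP}, \cite[Section 11]{Wah} and \cite[Section 2]{Kub}.

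Let $\mathcal L\to S^1$ be the Mishchenko bundle, with fibre $C^*(\mathbb Z)=C(\TT)$. The product with $(S^1,\mathcal L)$ sends a cycle $x$ for $\phi$ to a cycle $\Sigma x$ for $\phi\otimes\mathrm{id}_{C(\TT)}$. The operation $\Sigma$ preserves the three relations and commutes with $r$ and $\delta$. The index of $(S^1,\mathcal L)$ generates $K_1(C(\TT))$. Pairing with the dual generator gives natural maps $\theta:K_{*+1}(B\otimes C(\TT))\to K_*(B)$. By multiplicativity of the index, their signs can be fixed so that
\begin{equation}\label{product}
\theta\circ\ind\circ\,\Sigma=\ind\quad\text{on closed cycles}.
\end{equation}
We normalize the Bott map in odd degree by $j_*\theta=\theta j_*$. For odd $x$, the meaning of \eqref{formula} is
\[
\Pcone(x):=\theta\,\Pcone(\Sigma x),
\]
with any analytic data on $\Sigma x$.

This includes data suspended from $x$. Indeed, if $\varepsilon$ is the grading on $Y$ and $A$ is an odd trivializing operator for $T$, then $A\otimes1$ is a trivializing operator for $T\otimes1+\varepsilon\otimes D_{S^1}$, because the square of their sum is $(T+A)^2\otimes1+1\otimes D_{S^1}^2$.

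\section{Cycles with trivial boundary bundle}\label{secclosing}

In this section all cycles are even-dimensional. Our aim is Proposition \ref{closing}. Both terms of \eqref{formula} will be expressed using the relative index of two projections $P\equiv Q$ on a Hilbert $B$-module $H$,
\[
[P-Q]:=\ind(QP:PH\to QH)\in K_0(B).
\]

\subsection{The Cayley term}

\begin{lemma}\label{cayley}
Let $x$ be a cycle with analytic data. Suppose that $Q_1\in\BB(H_1)$ is a projection with $Q_1\equiv f(T_1)$, and put $Q:=Q_1\otimes_\phi1$. Then
\[
c(x,A)=j_*[P_A-Q].
\]
\end{lemma}

\begin{proof}
The path $h_t:=f(\chi(t)T+\tilde\chi(t)A)$ extends continuously to $[0,1]$ with $h_0=P_A$, since $T+A$ is invertible. Put $k_t:=(1-t)P_A+tQ$. The pairs $\mathbf h:=(h,f(T_1))$ and $\mathbf k:=(k,Q_1)$ differ by an element of $\mathcal C$. Exponentiating the line segment between them gives
\[
c(x,A)=[\e^{2\pi i\mathbf h}]=[\e^{2\pi i\mathbf k}]=[(\e^{2\pi ik},1)].
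\]
So it suffices to show that, for any projections $P\equiv Q$ on $H$,
\begin{equation}\label{loop}
\big[t\mapsto\e^{2\pi i((1-t)P+tQ)}\big]=\beta[P-Q]\quad\text{in }K_1(SB_2).
\end{equation}
By stabilization we may take $H=\ell^2(B_2)$. Let $\mathcal E:=\{(a,b)\in\BB(H)^2:a\equiv b\}$. Each side of \eqref{loop} is additive and homotopy invariant in the projection $(P,Q)\in M_n(\mathcal E)$, and so defines a homomorphism on $K_0(\mathcal E)$. The extension $0\to\KK(H)\to\mathcal E\to\BB(H)\to0$ is split by the diagonal. Hence $K_0(\mathcal E)$ is generated by projections $(P,P)$ and projections $(p,0)$ with $p$ compact. Both sides vanish on $(P,P)$, and they agree on $(p,0)$ by \eqref{bott}.
\end{proof}

\subsection{The APS-term}
Let $D=\gamma(\partial_u+T)$ near $Y=\partial W$ be the positive part of a Dirac operator twisted by a $B$-bundle. Put $\Lambda:=(1+T^2)^{1/2}$. By the trace theorem,
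\[
\tau:H^1(W)\to H,\qquad\tau\xi:=\Lambda^{1/2}(\xi|_Y),
\]
is an adjointable surjection. For a projection $P\equiv f(T)$ we consider
\[
D_P:=(D,P\tau):H^1(W)\to L^2(W)\oplus PH.
\]
Now let $M=W\cup_YW'$ be a closed manifold, and let $D_M$ be the positive part of a Dirac operator on $M$, of product type near $Y$, which extends $D$. Its restriction $D'$ to $W'$ has boundary operator $-T$; we denote the corresponding trace by $\tau'$. Such an extension always exists on the double of $W$.

\begin{lemma}\label{gluing}
For projections $P\equiv Q\equiv f(T)$, the operators $D_P$ and $D'_{1-Q}$ are Fredholm, and
\[
\ind D_M=\ind D_P+[P-Q]+\ind D'_{1-Q}.
\]
Moreover, $\ind_{APS}(D,A)=\ind D_{P_A}$ for every trivializing operator $A$.
\end{lemma}

\begin{proof}
We first find a bounded operator $R$ with
\begin{equation}\label{row}
(1-P)\tau\equiv RD.
\end{equation}
Since $\int_0^\infty\Lambda\e^{-2u\Lambda}du=\frac12$, the formula $Vg:=\int_0^\infty\Lambda^{1/2}\e^{-u\Lambda}g(u)\,du$ defines an adjointable operator $L^2([0,\infty);H)\to H$. Let $\eta(u)$ be a cutoff supported in the collar, with $\eta(0)=1$. Integrating $\partial_u(\e^{-u\Lambda}\eta\xi)$ gives
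\[
\tau\xi=V(\Lambda-\partial_u)\eta\xi=V(\Lambda+T)\eta\xi-V(\eta'\xi+\eta\gamma^{-1}D\xi).
\]
The operator $\Pi:=\frac12(1-T\Lambda^{-1})\equiv1-P$ commutes with $V$, and $\Pi(\Lambda+T)=\frac12\Lambda^{-1}$. Therefore
\[
\Pi\tau\xi=\tfrac12V\Lambda^{-1}\eta\xi-\Pi V\eta'\xi-\Pi V\eta\gamma^{-1}D\xi.
\]
The first two terms factor through the compact inclusion $H^1\subseteq L^2$. This proves \eqref{row}. The same argument on $W'$ gives $Q\tau'\equiv R'D'$.

The module $H^1(M)$ is the kernel of the surjection $(\xi,\xi')\mapsto\tau\xi-\tau'\xi'$ on $H^1(W)\oplus H^1(W')$. By \eqref{kernel}, the operator
\[
(\xi,\xi')\mapsto(D\xi,\ D'\xi',\ \tau\xi-\tau'\xi')
\]
is Fredholm with index $\ind D_M$. Compose it with the invertible operator $(g,g',h)\mapsto(g,g',h-Rg+R'g')$. Modulo compacts, the result is
\[
(\xi,\xi')\mapsto(D\xi,\ D'\xi',\ QP\tau\xi-(1-Q)\tau'\xi').
\]
With respect to $H=QH\oplus(1-Q)H$, and up to a sign in the last component, this is the direct sum of $(1\oplus QP)D_P$ and $D'_{1-Q}$. Since $QP:PH\to QH$ is Fredholm, the first assertion follows.

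For the second, define $\Lambda_A$ and $\tau_A$ using $T+A$ in place of $T$. The difference
\[
\Lambda_A^{1/2}-\Lambda^{1/2}=\frac{1}{\sqrt2\,\pi}\int_0^\infty\lambda^{1/4}\big((\Lambda^2+\lambda)^{-1}-(\Lambda_A^2+\lambda)^{-1}\big)\,d\lambda
\]
is bounded, because the resolvent identity at $\pm i\sqrt{1+\lambda}$ bounds the bracket by $\|A\|(1+\lambda)^{-3/2}$. Restriction $H^1(W)\to L^2(Y)$ is compact, so $\tau_A\equiv\tau$. As $P_A$ commutes with $\Lambda_A$, the surjection $P_A\tau_A$ has the APS-domain as its kernel. Now apply \eqref{kernel} to $(D,P_A\tau_A)\equiv D_{P_A}$.
\end{proof}

\subsection{Closing up a cycle}

\begin{prop}\label{closing}
Let $x=(W,(E,F,\alpha))$ be an even cycle with $F\cong Y\times B_1^N$. Then there is a class $z\in\Kgeo_0(pt;B_2)$ such that, for all analytic data on $x$,
\[
[x]=r(z)\qquad\text{and}\qquad\Pcone(x)=j_*\ind z.
\]
\end{prop}

\begin{proof}
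Let $M=W\cup_YW'$ be the double of $W$. Put $\hat E:=E\cup_\alpha(W'\times B_2^N)$ and $z:=[M,\hat E]$. The manifold $M\times[0,1]$, with the pullback of $\hat E$ and the trivial $B_1$-bundle over $W'\times\{1\}$, is a bordism between $x$ and $r(M,\hat E)$.

Extend the connection defining $T_1$ to $W'\times B_1^N$. This gives a $B_1$-linear Dirac operator $D_1'$ on $W'$ such that $D$ and $D':=D_1'\otimes_\phi1$ glue to an operator $D_M$. Let $T_0$ be the untwisted Dirac operator on $Y$, and put
\[
Q_1:=1_{[0,\infty)}(T_0)\otimes1_{B_1^N},\qquad Q:=Q_1\otimes_\phi1.
\]
Since $T_1-T_0\otimes1$ is bounded, $Q_1\equiv f(T_1)$. Lemmas \ref{cayley} and \ref{gluing} give
\[
\Pcone(x)=j_*\big([P_A-Q]+\ind D_{P_A}\big)=j_*\big(\ind D_M-\ind D'_{1-Q}\big).
\]
Finally, $\ind D'_{1-Q}=\phi_*\ind(D_1')_{1-Q_1}$, and $j_*\phi_*=0$.
\end{proof}

\section{The isomorphism via the Toeplitz extension}

We now reduce an arbitrary cycle to the case treated in Section \ref{secclosing}.

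\subsection{The change of coefficients}
Let $\mathcal T$ be the Toeplitz algebra, generated by the unilateral shift $w$. Put $p_0:=1-ww^*$, a rank one projection. We write $q$ for the quotient map in
\[
0\to\KK\to\mathcal T\to C(\TT)\to0
\]
and for its tensor product with any identity map.

\begin{lemma}\label{toeplitz}
For every $\phi$ there are a unital $*$-homomorphism $\phi':B_1'\to B_2'$ and a morphism $\kappa:\phi\to\phi'$ such that:
\begin{enumerate}
\item $\kappa_*:K_*(C_\phi)\to K_*(C_{\phi'})$ is an isomorphism;
\item for each $B_1$-bundle $F$ over a compact manifold $Y$ there is an $N$ with
\[
\kappa_*F\oplus(Y\times(B_1')^N)\cong Y\times(B_1')^N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Define
\[
B_1':=B_1\otimes\mathcal T,\qquad B_2':=\{(b,g)\in(B_2\otimes\mathcal T)\oplus(B_1\otimes C(\TT)):q(b)=(\phi\otimes\mathrm{id})g\},
\]
and
\[
\phi'(a):=((\phi\otimes\mathrm{id})a,\,q(a)),\qquad\kappa_1(a):=a\otimes p_0,\qquad\kappa_2(b):=(b\otimes p_0,0).
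\]
Each $B_i'$ contains $B_i\otimes\KK$ as an ideal with quotient $B_1\otimes C(\TT)$. The map $\phi'$ is $\phi\otimes\mathrm{id}$ on the ideals and the identity on the quotients. We therefore have an exact sequence
\[
0\to C_\phi\otimes\KK\to C_{\phi'}\to C_0((0,1],B_1\otimes C(\TT))\to0.
\]
The quotient is contractible, and $\kappa$ induces the corner embedding of $C_\phi$ in the ideal. This proves (1).

For (2), write $F$ as the range of a smooth projection $p:Y\to M_N(B_1)$. Then $v:=p\otimes w+(1-p)\otimes1$ is an isometry of $Y\times(B_1')^N$, and $1-vv^*=p\otimes p_0$ has range $\kappa_*F$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
Fix $\kappa:\phi\to\phi'$ as in Lemma \ref{toeplitz}. Let $x$ be an even cycle with analytic data. Let $y$ be the cycle for $\phi'$ on the same manifold whose bundles are trivial of rank $N$, with $N$ as in Lemma \ref{toeplitz}(2). Both $\kappa_*x\oplus y$ and $y$ have trivial boundary bundle. Apply Proposition \ref{closing} to each of them and subtract. By additivity and \eqref{natural}, we obtain $z\in\Kgeo_0(pt;B_2')$ with
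\begin{equation}\label{key}
\kappa_*[x]=r(z)\qquad\text{and}\qquad\kappa_*\Pcone(x)=j_*\ind z.
\end{equation}
By exactness, the first equation determines $z$ from $[x]$ modulo the image of $\phi'_*$. That image is killed by $j_*\circ\ind$. So the second equation determines $\kappa_*\Pcone(x)$ from $[x]$. Since $\kappa_*$ is injective on $K_1(C_\phi)$, the class $\Pcone(x)$ depends only on $[x]$, and in particular not on the analytic data. Thus $\Pcone$ is a well defined homomorphism in even degree.

If $W$ is closed there is no Cayley term, so $\Pcone\circ r=j_*\circ\ind$. Since $\delta j_*=0$, we also have $\delta\Pcone(x)=[c(T_1)]=\ind\delta(x)$.

In odd degree, $\Pcone=\theta\,\Pcone\Sigma$ is well defined by the even case for $\phi\otimes\mathrm{id}_{C(\TT)}$. The two identities carry over by \eqref{product}, because $\Sigma$ commutes with $r$ and $\delta$, and $\theta$ commutes with $j_*$ and $\delta$.

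The remaining squares of \eqref{diagram} commute by naturality of the index. The five lemma now shows that $\Pcone$ is an isomorphism.
\end{proof}

\begin{remark}\label{unique}
The first equation of \eqref{key} was obtained from a bordism and holds in both parities. Hence $\Pcone$ is the only family of homomorphisms $\Psi:\Kgeo_*(pt;\phi)\to K_{*+1}(C_\phi)$ that is natural for morphisms and satisfies $\Psi\circ r=j_*\circ\ind$. Indeed, any such family has $\kappa_*\Psi[x]=\Psi r(z)=j_*\ind z$. In particular, any other form of the suspension in Subsection \ref{subodd} with these two properties gives the same map.
\end{remark}

\begin{remark}
Suppose that $A=A_1\otimes_\phi1$ for a trivializing operator $A_1$ of $T_1$. Taking $Q_1=1_{[0,\infty)}(T_1+A_1)$ in Lemma \ref{cayley} gives $c(x,A)=0$, so $\Pcone(x)=j_*\ind_{APS}(D,A)$. This recovers \cite[Lemma 4.10]{DG}, the form in which Deeley and Goffeng apply Theorem \ref{main} to positive scalar curvature and to relative higher signatures.
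\end{remark}

\begin{thebibliography}{99}
\bibitem{BB} C. B\"ar and W. Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. 17 (2012), 1--78.
\bibitem{BW} B. Booss-Bavnbek and K. P. Wojciechowski, \emph{Elliptic boundary problems for Dirac operators}, Birkh\"auser, Boston, 1993.
\bibitem{Cun} J. Cuntz, \emph{$K$-theory and $C^*$-algebras}, Lecture Notes in Math. 1046, Springer, 1984, 55--79.
\bibitem{DeeRZ} R. J. Deeley, \emph{$\mathbb R/\mathbb Z$-valued index theory via geometric $K$-homology}, M\"unster J. Math. 7 (2014), 697--729.
\bibitem{DeeCone} R. J. Deeley, \emph{Analytic and topological index maps with values in the $K$-theory of mapping cones}, J. Noncommut. Geom. 10 (2016), 681--708.
\bibitem{DGIII} R. J. Deeley and M. Goffeng, \emph{Realizing the analytic surgery group of Higson and Roe geometrically, Part III: Higher invariants}, Math. Ann. 366 (2016), 1513--1559.
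\bibitem{DG} R. J. Deeley and M. Goffeng, \emph{Relative geometric assembly and mapping cones, Part I: The geometric model and applications}, J. Topol. 11 (2018); arXiv:1507.01735.
\bibitem{DGM} R. J. Deeley, M. Goffeng and B. Mesland, \emph{Bordisms and unbounded $KK$-theory}, arXiv:2603.26450.
\bibitem{Kar} M. Karoubi, \emph{Foncteurs d\'eriv\'es et $K$-th\'eorie}, Lecture Notes in Math. 136, Springer, 1970, 107--186.
\bibitem{Kub} Y. Kubota, \emph{The relative Mishchenko--Fomenko higher index and almost flat bundles I: The relative Mishchenko--Fomenko index}, J. Noncommut. Geom. 14 (2020); arXiv:1807.03181.
\bibitem{LPGAFA} E. Leichtnam and P. Piazza, \emph{Spectral sections and higher Atiyah-Patodi-Singer index theory on Galois coverings}, Geom. Funct. Anal. 8 (1998), 17--58.
\bibitem{LP} E. Leichtnam and P. Piazza, \emph{Dirac index classes and the noncommutative spectral flow}, J. Funct. Anal. 200 (2003), 348--400.
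\bibitem{MP} R. B. Melrose and P. Piazza, \emph{An index theorem for families of Dirac operators on odd-dimensional manifolds with boundary}, J. Differential Geom. 46 (1997), 287--334.
\bibitem{MF} A. S. Mishchenko and A. T. Fomenko, \emph{The index of elliptic operators over $C^*$-algebras}, Math. USSR-Izv. 15 (1980), 87--112.
\bibitem{Wah} C. Wahl, \emph{The Atiyah-Patodi-Singer index theorem for Dirac operators over $C^*$-algebras}, Asian J. Math. 17 (2013); arXiv:0901.0381.
\bibitem{Wal} M. Walter, \emph{Equivariant geometric $K$-homology with coefficients}, Diplomarbeit, Universit\"at G\"ottingen, 2010.
\end{thebibliography}
\end{document}
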